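\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rips}{\mathcal R}
\newcommand{\srips}{\mathcal{SR}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Approximating Subdivision-Rips by a Closure Operator]{Sparse Approximation of the Subdivision-Rips Bifiltration by a Closure Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesnick and McCabe proved that for a finite metric space $X$ of constant doubling dimension and fixed $\eps>0$, the subdivision-Rips bifiltration $\srips(X)$ has a $(1+\eps)$-approximation with $k$-skeleton of size $O(|X|^{k+2})$. We give a short, self-contained proof by showing that one can delete all but $O(|X|)$ of the vertices of $\srips(X)$. The proof uses no nerve theorem and no well-separated pair decomposition, and it yields a bifiltration with $k$-skeleton of size $O(|X|^{k+1})$. One further step recovers Alonso's bound of $O(|X|)$ on the total size.
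\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give an elementary proof of the main theorem of Lesnick and McCabe \cite{LMsparse}, on approximating the subdivision-Rips bifiltration of a doubling metric.

\subsection{Context}
Sheehy's \emph{subdivision-Rips bifiltration} $\srips(X)$ \cite{SheehyMulti} has one vertex for each non-empty subset of a finite metric space $X$, and filters these subsets by cardinality and diameter. Unlike the Rips filtration, it is robust to outliers \cite{BLstab}. Its size is exponential, so one looks for small approximations, in the sense of homotopy interleavings (Definition~\ref{Def:Approx}). For general metrics, skeleta of polynomial size can be achieved with approximation factor $\sqrt2$ \cite{HS,LMnerve}, and with no smaller factor \cite{LMnerve,McCabe}. For doubling metrics, every factor greater than $1$ is possible:

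\begin{theorem}[{\cite[Theorem 1.1]{LMsparse}}]\label{Thm:LM}
Fix $\eps>0$. If $X$ is a finite metric space of constant doubling dimension, then $\srips(X)$ has a $(1+\eps)$-approximation whose $k$-skeleton has size $O(|X|^{k+2})$.
\end{theorem}

We know of two earlier proofs. The original one builds a filtration close to the Rips filtration, bounds its number of maximal simplices at each scale, and bounds its number of scales using a well-separated pair decomposition. It then applies the main theorem of \cite{LMnerve}. That theorem rests on a functorial nerve theorem \cite{BKRR} and, because the structure maps of the nerve need not be inclusions, on a bound for the relations in its chain modules.

The second proof is due to Alonso \cite{Alonso}, and gives the stronger bound $O(|X|)$. It is developed for the multicover bifiltration and then extended to $\srips(X)$. It uses balls that grow, slow down and disappear, a covering map that transfers weights between them, and a multicover nerve theorem adapted to such balls.

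\subsection{Contributions}
We show that an approximation can be found inside $\srips(X)$, with no change to the index at which any simplex appears.

\begin{theorem}\label{Thm:Main}
Fix $\eps>0$, and let $X$ be a finite metric space of constant doubling dimension. There is a set $V$ of $O(|X|)$ vertices of $\srips(X)$ that spans a $(1+\eps)$-approximation $\mathcal B(X)$ to $\srips(X)$. For every $k\geq 0$, the $k$-skeleton of $\mathcal B(X)$ has size $O(|X|^{k+1})$.
\end{theorem}

Theorem~\ref{Thm:Main} contains Theorem~\ref{Thm:LM}. The implied constants depend only on $\eps$ and the doubling dimension; as in \cite{LMsparse}, they are large. Since $\mathcal B(X)$ is already a bifiltration, the conversion used in \cite[Corollary 1.2]{LMsparse}, which costs a logarithmic factor, is not needed.

We add two supplements, neither of which enters the proof of Theorem~\ref{Thm:Main}. First, discarding some simplices of $\mathcal B(X)$ recovers Alonso's bound:

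\begin{theorem}\label{Thm:Linear}
$\mathcal B(X)$ has a subbifiltration $\mathcal L(X)$ of size $O(|X|)$ that is also a $(1+\eps)$-approximation to $\srips(X)$.
\end{theorem}

Second, for constant $k$, a naive algorithm computes the $k$-skeleton of $\mathcal B(X)$ in time $O(|X|^3+|X|^{k+1})$. For $k\geq1$, the corresponding bound in \cite{LMsparse} is $O(|X|^{k+3})$.

\subsection{Proof Strategy}
We take a sequence of increasingly coarse partitions of $X$. A set belongs to $V$ if it is a union of blocks of one partition and its diameter is at most a constant times the scale of that partition. Every subset of $X$ then lies in a member of $V$ of nearly the same diameter. Blocks can merge only $|X|-1$ times, which gives $|V|=O(|X|)$.

The key observation is that $V$ is closed under non-empty intersections. Each non-empty $\sigma\subset X$ therefore has a \emph{smallest} superset $c(\sigma)$ in $V$. The map $c$ preserves inclusions, never decreases cardinality, and increases diameter by a factor of at most $1+\eps$. This one map supplies the required homotopy equivalence at every index.

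Apart from definitions, the proof of Theorem~\ref{Thm:Main} uses two standard facts: comparable maps of posets are homotopic, and a ball in a doubling metric contains few separated points. We include their short proofs.

\subsection{Related Work on Sparse (Bi)filtrations}
Several ingredients come from earlier work. From \cite[Section 3]{LMsparse} we take the idea of enlarging a simplex to a set determined by boundedly many points of a net, and that of passing through the subdivision of a filtration interleaved with the Rips filtration. Our partitions are a basic form of the net-trees of Har-Peled and Mendel \cite{HM}. Hierarchies of nets have been used for sparsification since Sheehy's work \cite{SheehyLinear}; see also \cite{CJS,DFW}. The family $V$ resembles the well-separated simplicial decompositions of Kerber and Sharathkumar \cite{KS} (see also \cite{CK}), which cover the simplices of a fixed dimension by tuples of cells. The cardinalities of our blocks play the role of Alonso's covering weights \cite{Alonso}. Closure operators are a classical tool in the topology of posets \cite{Bjorner,Quillen}. Our contribution is to choose the enlarged simplices, at all scales together, as a single intersection-closed family, and to restrict $\srips(X)$ to it.

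Recently, Chubet, Raghvendra and Sheehy \cite{CRS} gave a combinatorial sparsification of the Rips and degree-Rips constructions, with interleavings in homology. It also avoids nerves, and uses compatible projections like the maps $\pi_i$ below. Another sparsification of degree-Rips appears in \cite{DegreeRips}. These results concern clique complexes on $X$ rather than $\srips(X)$.

\subsection{Outline}
Section~\ref{Sec:Prelim} gives the definitions and the two standard facts. Section~\ref{Sec:Proof} proves Theorem~\ref{Thm:Main}. Sections~\ref{Sec:Linear} and~\ref{Sec:Comp} contain the supplements.

\section{Preliminaries}\label{Sec:Prelim}
Our notions of size and approximation are those of \cite{LMsparse}. Throughout, $X=(X,\partial)$ is a non-empty finite metric space.

\subsection{Filtrations and Bifiltrations}
Let $J=\mathbb N^{\mathrm{op}}\times[0,\infty)$, where $\mathbb N=\{1,2,\dots\}$. Thus $(j,r)\leq(j',r')$ means that $j\geq j'$ and $r\leq r'$. A \emph{filtration} is an increasing family of simplicial complexes indexed by $[0,\infty)$, and a \emph{bifiltration} is one indexed by $J$. We identify complexes with their geometric realizations.

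\subsubsection{Subdivision Bifiltrations}
The \emph{order complex} $\Delta(Q)$ of a finite poset $Q$ has the non-empty chains of $Q$ as its simplices. Families of sets are always ordered by inclusion. The \emph{subdivision bifiltration} of a filtration $\mathcal F$ is given by
\[
\mathcal{SF}_{(j,r)}=\Delta(\{\sigma\in\mathcal F_r : |\sigma|\geq j\}).
\]
We obtain $\srips(X)$ from the \emph{Rips filtration}
\[
\rips(X)_r=\{\emptyset\neq\sigma\subset X : \diam\sigma\leq 2r\}.
\]

\subsubsection{Size}\label{Sec:Size}
Let $\mathcal F$ be a functor from $J$ to simplicial complexes whose chain modules $C_l\mathcal F$, over a field, are finitely presented. Its \emph{size} is $\beta_1(C_0\mathcal F)+\sum_l\beta_0(C_l\mathcal F)$, where $\beta_0$ and $\beta_1$ count the generators and relations of a minimal presentation.

We only need the size of bifiltrations $(j,r)\mapsto L\cap\srips(X)_{(j,r)}$, where $L$ is a fixed subcomplex of $\Delta(2^X\setminus\{\emptyset\})$. A simplex $\sigma_0\subsetneq\dots\subsetneq\sigma_l$ of $L$ is present exactly at the indices greater than or equal to $(|\sigma_0|,\frac12\diam\sigma_l)$. The chain modules are therefore free, and the size is the number of simplices of $L$.

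\subsection{Interleavings}
Consider the category with object set $J\times\{0,1\}$ that has one morphism $(j,r,a)\to(j',r',a')$ if $(j,(1+\eps)r)\leq(j',r')$, or if $a=a'$ and $(j,r)\leq(j',r')$, and none otherwise. Functors $\mathcal F,\mathcal G\colon J\to\mathbf{Top}$ are \emph{$(1+\eps)$-interleaved} if they are the restrictions to $J\times\{0\}$ and $J\times\{1\}$ of a functor on this category. In particular, two bifiltrations are $(1+\eps)$-interleaved, by inclusion maps, if
\begin{equation}\label{Eq:Sandwich}
\mathcal F_{(j,r)}\subset\mathcal G_{(j,r)}\subset\mathcal F_{(j,(1+\eps)r)}\qquad\text{for all }(j,r)\in J.
\end{equation}
Two functors are \emph{weakly equivalent} if they are joined by a zigzag of natural transformations whose components are homotopy equivalences.

\begin{definition}[\cite{BLuniv,LMsparse}]\label{Def:Approx}
$\mathcal G$ is a \emph{$(1+\eps)$-approximation} to $\mathcal F$ if the two become $(1+\eps)$-interleaved after each is replaced by a suitable weakly equivalent functor.
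\end{definition}

\subsection{Homotopy of Order Complexes}

\begin{lemma}[{cf.\ \cite[1.3]{Quillen}}]\label{Lem:Closure}
Let $U\subset Q$ be finite families of sets. If there is an order-preserving map $c\colon Q\to U$ with $\sigma\subset c(\sigma)$ for all $\sigma\in Q$, then the inclusion $\Delta(U)\hookrightarrow\Delta(Q)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The map $Q\times\{0<1\}\to Q$ sending $(\sigma,0)$ to $\sigma$ and $(\sigma,1)$ to $c(\sigma)$ preserves order. The order complex of its domain is the usual triangulation of $\Delta(Q)\times[0,1]$. We thus get a homotopy from the identity of $\Delta(Q)$ to the map induced by $c$, and this homotopy keeps $\Delta(U)$ inside $\Delta(U)$. Hence $c$ induces a homotopy inverse to the inclusion.
\end{proof}

\subsection{Doubling Dimension and Packing}
The space $X$ has \emph{doubling dimension at most $d$} if each closed ball is covered by at most $2^d$ closed balls of half its radius. A set is \emph{$t$-separated} if any two of its points are at distance at least $t$.

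\begin{lemma}\label{Lem:Packing}
Let $X$ have doubling dimension at most $d$, let $t\in(0,\infty)$, and let $K\geq1$. A closed ball of radius $Kt$ contains at most $(4K)^d$ points of any $t$-separated set.
\end{lemma}

\begin{proof}
Choose an integer $a$ with $2K<2^a\leq4K$. The ball is covered by at most $2^{ad}$ balls of radius $Kt/2^a<t/2$, and each of these contains at most one point of the set.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}
From now on, $X$ has doubling dimension at most $d$. We assume $|X|\geq2$, since otherwise there is nothing to prove. Define constants
\[
K=16(1+\eps)/\eps,\qquad C=2^{(4K)^d}.
\]

\subsection{Nested Partitions}

\begin{lemma}\label{Lem:Partitions}
There are sets $X=W_0\supsetneq\dots\supsetneq W_m$ with $|W_m|=1$, numbers $0=t_{-1}<t_0<\dots<t_m=\infty$ with $t_i\geq2t_{i-1}$, and partitions $P_0,\dots,P_m$ of $X$, each refining the next, such that
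\begin{enumerate}
\item $W_i$ is $t_i$-separated and has exactly one point in each block of $P_i$,
\item each block of $P_i$ has diameter at most $8t_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $W_0=X$. If $|W_i|=1$, set $m=i$ and $t_m=\infty$, and stop. Otherwise, let $t_i$ be the least distance between two points of $W_i$, and let $W_{i+1}$ be a maximal $2t_i$-separated subset of $W_i$. Then $W_{i+1}\neq W_i$ and $t_{i+1}\geq2t_i$.

Map each point of $W_i$ to a nearest point of $W_{i+1}$. By maximality, no point moves by more than $2t_i$. Let $\pi_i\colon X\to W_i$ be the composite of the first $i$ of these maps, and let $P_i$ be the set of fibers of $\pi_i$. Then $P_i$ refines $P_{i+1}$, and (1) holds because $\pi_i$ fixes $W_i$. Finally, (2) follows from
\[
\partial(x,\pi_i(x))\leq 2(t_0+\dots+t_{i-1})\leq4t_{i-1}.\qedhere
\]
\end{proof}

For non-empty $\sigma\subset X$, let $[\sigma]_i$ be the union of the blocks of $P_i$ that meet $\sigma$. By Lemma~\ref{Lem:Partitions}\,(2),
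\begin{equation}\label{Eq:Round}
\diam\,[\sigma]_i\leq\diam\sigma+16t_{i-1}.
\end{equation}

\subsection{Construction of the Approximating Bifiltration \texorpdfstring{$\mathcal B(X)$}{B(X)}}
For $0\leq i\leq m$, let $V_i$ consist of the non-empty unions of blocks of $P_i$ that have diameter at most $Kt_i$. Thus $V_m=\{X\}$, and we put $V_{m+1}=\emptyset$. Define
\begin{align*}
V&=V_0\cup\dots\cup V_m,\\
V(j,r)&=\{\tau\in V : |\tau|\geq j,\ \diam\tau\leq2r\},\\
\mathcal B(X)_{(j,r)}&=\Delta(V(j,r)).
\end{align*}
Equivalently, $\mathcal B(X)_{(j,r)}=\Delta(V)\cap\srips(X)_{(j,r)}$, so $\mathcal B(X)$ is the subbifiltration of $\srips(X)$ spanned by $V$.

\subsection{Properties of \texorpdfstring{$\mathcal B(X)$}{B(X)}}

\begin{proposition}\label{Prop:V}\mbox{}
\begin{itemize}
\item[(i)] If $\sigma,\tau\in V$ and $\sigma\cap\tau\neq\emptyset$, then $\sigma\cap\tau\in V$.
\item[(ii)] Each non-empty $\sigma\subset X$ is contained in some $\tau\in V$ with $\diam\tau\leq(1+\eps)\diam\sigma$.
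\item[(iii)] $|V|\leq2C|X|$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Say $\sigma\in V_i$ and $\tau\in V_l$ with $i\leq l$. Both sets are unions of blocks of $P_i$, and $\diam(\sigma\cap\tau)\leq\diam\sigma\leq Kt_i$. So $\sigma\cap\tau\in V_i$.

(ii) Let $D=\diam\sigma$, and take the least $i\geq0$ with $(1+\eps)D\leq Kt_i$. Then $Kt_{i-1}\leq(1+\eps)D$, that is, $16t_{i-1}\leq\eps D$. By \eqref{Eq:Round}, we have $\diam\,[\sigma]_i\leq(1+\eps)D\leq Kt_i$, so we may take $\tau=[\sigma]_i\in V_i$.

(iii) Let $i<m$. A set $\tau\in V_i$ is determined by $\tau\cap W_i$. If $x\in\tau$, then $\tau$ lies in the ball of radius $Kt_i$ about $x$. By Lemma~\ref{Lem:Packing}, it follows that
\begin{equation}\label{Eq:Local}
\text{each $x\in X$ belongs to at most $C$ members of $V_i$.}
\end{equation}
A set $\tau\in V_i\setminus V_{i+1}$ has diameter at most $Kt_{i+1}$, so it is not a union of blocks of $P_{i+1}$. It therefore contains a block in $P_i\setminus P_{i+1}$. These blocks merge in groups of two or more in $P_{i+1}$, so there are at most $2(|P_i|-|P_{i+1}|)$ of them. By \eqref{Eq:Local}, each is contained in at most $C$ members of $V_i$. Counting each member of $V$ at the last level where it occurs, we get
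\begin{equation}\label{Eq:Count}
|V|\leq\sum_{i=0}^{m}|V_i\setminus V_{i+1}|\leq1+2C\sum_{i=0}^{m-1}(|P_i|-|P_{i+1}|)\leq2C|X|,
\end{equation}
since $|P_0|=|X|$ and $|P_m|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For non-empty $\sigma\subset X$, let $c(\sigma)$ be the intersection of the members of $V$ that contain $\sigma$; one such member is $X$. The map $c$ preserves order, fixes each member of $V$, and satisfies $\sigma\subset c(\sigma)$. By Proposition~\ref{Prop:V}\,(i) and (ii), we have $c(\sigma)\in V$ and
\[
\diam\sigma\leq\diam c(\sigma)\leq(1+\eps)\diam\sigma.
\]
Hence
\[
\mathcal A_r=\{\emptyset\neq\sigma\subset X : \diam c(\sigma)\leq2r\}
\]
defines a filtration with $\mathcal A_r\subset\rips(X)_r\subset\mathcal A_{(1+\eps)r}$. The bifiltrations $\mathcal{SA}$ and $\srips(X)$ thus satisfy \eqref{Eq:Sandwich}, and are $(1+\eps)$-interleaved.

Fix $(j,r)\in J$, and let $Q=\{\sigma\in\mathcal A_r : |\sigma|\geq j\}$. Since $c$ fixes $V$, we have $V(j,r)\subset Q$. Since $|c(\sigma)|\geq|\sigma|$, the map $c$ sends $Q$ into $V(j,r)$. By Lemma~\ref{Lem:Closure}, the inclusion
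\[
\mathcal B(X)_{(j,r)}=\Delta(V(j,r))\hookrightarrow\Delta(Q)=\mathcal{SA}_{(j,r)}
\]
is a homotopy equivalence. These maps commute with the structure maps, as all are inclusions. So $\mathcal B(X)$ is weakly equivalent to $\mathcal{SA}$, and is a $(1+\eps)$-approximation to $\srips(X)$.

By Section~\ref{Sec:Size} and Proposition~\ref{Prop:V}\,(iii), the $k$-skeleton of $\mathcal B(X)$ has size at most
\[
\sum_{l=1}^{k+1}\binom{|V|}{l}\leq\sum_{l=1}^{k+1}\frac{(2C|X|)^l}{l!}\leq e^{2C}|X|^{k+1}.\qedhere
\]
\end{proof}

\section{Reduction to Linear Size}\label{Sec:Linear}
To prove Theorem~\ref{Thm:Linear}, we keep only the chains that lie in two consecutive levels, as in a mapping telescope. Let
\[
L=\bigcup_{i=0}^m\Delta(V_i\cup V_{i+1}),\qquad\mathcal L(X)_{(j,r)}=L\cap\srips(X)_{(j,r)}.
\]
In view of Section~\ref{Sec:Size} and Theorem~\ref{Thm:Main}, the next two propositions prove Theorem~\ref{Thm:Linear}.

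\begin{proposition}
$L$ has $O(|X|)$ simplices.
\end{proposition}

\begin{proof}
Given a chain $\phi\in L$, take the largest $i\leq m$ with $\phi\subset V_i\cup V_{i+1}$. Then $\phi$ has a member $\sigma\in V_i\setminus V_{i+1}$. By \eqref{Eq:Count}, there are at most $2C|X|$ possible pairs $(i,\sigma)$. The smallest member of $\phi$ is a union of blocks of $P_i$, so it contains a point $x\in\sigma\cap W_i$. Given $(i,\sigma)$, there are at most $(4K)^d$ choices of $x$, by Lemma~\ref{Lem:Packing} or because $|W_m|=1$. By \eqref{Eq:Local}, which holds trivially for $V_m$ and $V_{m+1}$, at most $2C$ members of $V_i\cup V_{i+1}$ contain $x$. Every member of $\phi$ is among them, which leaves at most $2^{2C}$ choices of $\phi$.
\end{proof}

\begin{proposition}
For each $(j,r)\in J$, the inclusion of $\mathcal L(X)_{(j,r)}$ in $\mathcal B(X)_{(j,r)}$ is a homotopy equivalence.
\end{proposition}

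\begin{proof}
Write $U_i=V_i\cap V(j,r)$, and let
\[
L^i=\bigcup_{l=i}^m\Delta(U_l\cup U_{l+1}),\qquad B^i=\Delta(U_i\cup\dots\cup U_m).
\]
The inclusion in question is $L^0\hookrightarrow B^0$. Because the partitions are nested,
\begin{equation}\label{Eq:Interval}
\text{if $l>i$, $\tau\in U_l$ and $\diam\tau\leq Kt_{i+1}$, then $\tau\in U_{i+1}$.}
\end{equation}
Take the least $h\geq0$ with $2r\leq Kt_{h+1}$. By \eqref{Eq:Interval}, $U_l\subset U_{h+1}$ for all $l>h$, so $L^h=B^h$. It now suffices to show that for $0\leq i<h$, the inclusions $B^{i+1}\hookrightarrow B^i$ and $L^{i+1}\hookrightarrow L^i$ are homotopy equivalences.

For such $i$ and $\sigma\in U_i$, inequality \eqref{Eq:Round} and $K>16$ give
\[
\diam\,[\sigma]_{i+1}\leq(K+16)t_i\leq Kt_{i+1}<2r.
\]
So the order-preserving map $\sigma\mapsto[\sigma]_{i+1}$ sends $U_i$ into $U_{i+1}$. It also fixes each member of $U_l$ for $l>i$. By Lemma~\ref{Lem:Closure}, both $B^{i+1}\hookrightarrow B^i$ and $\Delta(U_{i+1})\hookrightarrow\Delta(U_i\cup U_{i+1})$ are homotopy equivalences.

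A subcomplex whose inclusion is a homotopy equivalence is a strong deformation retract \cite[Corollary 0.20]{Hatcher}. By \eqref{Eq:Interval}, the two pieces of $L^i=\Delta(U_i\cup U_{i+1})\cup L^{i+1}$ intersect exactly in $\Delta(U_{i+1})$. A strong deformation retraction of the first piece onto $\Delta(U_{i+1})$ therefore extends by the identity to one of $L^i$ onto $L^{i+1}$.
\end{proof}

\section{Computation}\label{Sec:Comp}
Suppose that $X$ is given by its distance matrix and that $k$ is constant. We list the simplices of the $k$-skeleton of $\mathcal B(X)$, with their birth indices, in time $O(|X|^3+|X|^{k+1})$.

The construction of Lemma~\ref{Lem:Partitions} has fewer than $|X|$ steps, each of which can be done greedily in time $O(|X|^2)$. By the proof of Proposition~\ref{Prop:V}\,(iii), each member of $V$ other than $X$ belongs to some $V_i$ with $i<m$ and contains a block in $P_i\setminus P_{i+1}$, and there are $O(|X|)$ such blocks in all. For each of them, pick a point $x$ of the block and find the $O(1)$ points of $W_i$ within distance $Kt_i$ of $x$. For each non-empty subset $\omega$ of these points, compute $[\omega]_i$, its cardinality and its diameter in time $O(|X|^2)$, and keep $[\omega]_i$ if the diameter is at most $Kt_i$. After adding $X$, we have a list of $V$, of length $O(|X|)$ and possibly with repetitions, at a total cost of $O(|X|^3)$.

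Comparing all pairs of sets in the list, again in time $O(|X|^3)$, removes the repetitions and determines the inclusion order. Finally, for each of the $O(|X|^{k+1})$ non-empty subsets of $V$ with at most $k+1$ members, we test in constant time whether it is a chain, and if so read off its birth index as in Section~\ref{Sec:Size}.

\end{document}
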